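\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Hodge integrals for invertible polynomials]{Hodge integrals in FJRW theory for all invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\grj}{\mathfrak{j}}
\newcommand{\cvir}{c_{\mathrm{vir}}}
\newcommand{\DR}{\mathsf{DR}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
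\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Let $W$ be an invertible polynomial and $G$ any admissible group. We prove that the FJRW class of $(W,G)$ at $\Aut(W)$-invariant states, multiplied by the top Chern class of the Hodge bundle, is tautological in the Chow ring of the moduli space of stable curves. We compute it in every genus by a finite recursion. This extends Gu\'er\'e's computation of Hodge integrals from chain polynomials to all loops and all Thom--Sebastiani sums, with no condition on the group.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR} attaches to a quasi-homogeneous singularity $W$ and a group $G$ of diagonal symmetries a system of classes $c_{g,n}$ on the moduli spaces $\Mb_{g,n}$. It is the Landau--Ginzburg counterpart of the Gromov--Witten theory of the hypersurface defined by $W$. Polishchuk and Vaintrob \cite{PV} constructed an algebraic version, which is the one used here.

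In positive genus, these classes are hard to compute. When $W$ is invertible and $G$ is the maximal group $\Aut(W)$, the theory is generically semi-simple by mirror symmetry \cite{HPSV}, and Teleman's theorem \cite{Tel} determines it in cohomology. Semi-simplicity often fails for smaller groups. For Fermat polynomials of Calabi--Yau type, the theory has recently been related to Gromov--Witten theory in all genera \cite{LGCY}.

Gu\'er\'e \cite[Theorem 2.2]{Gue17} found a method that does not use semi-simplicity. He expressed the product of the virtual class with $\lambda_g$, the top Chern class of the Hodge bundle, as a limit of characteristic classes. He later gave a second proof by localization \cite{Gue19}. His formula holds for every group and for all $\Aut(W)$-invariant states, but $W$ must be a Fermat monomial, a chain, or a loop satisfying extra conditions, among them that some weight divides the degree. Thom--Sebastiani sums are excluded. They cannot be reached by multiplying the formulas for the summands, because $\lambda_g^2=0$ for $g>0$.

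We remove these restrictions from the computation of Hodge integrals.

\begin{thm}\label{main}
Let $W$ be any invertible polynomial, $G$ any admissible group, and $u_1,\dotsc,u_n$ any $\Aut(W)$-invariant states. For every genus $g$, the class
\begin{equation*}
\lambda_g \, c_{g,n}(u_1,\dotsc,u_n) \in A^*(\Mb_{g,n})
\end{equation*}
is tautological. A finite recursion expresses it in terms of boundary strata, $\psi$ classes, and $\kappa$ classes.
\end{thm}

Narrow states are $\Aut(W)$-invariant, and their classes do not change when $W$ is deformed \cite{CLL}. If all the weights divide the degree, then $W$ deforms to a sum of Fermat monomials. We therefore get the following.

\begin{cor}
The Hodge integrals
\begin{equation*}
\int_{\Mb_{g,n}} \lambda_g \, c_{g,n}(u_1,\dotsc,u_n) \, \alpha, \qquad \alpha \textrm{ tautological},
\end{equation*}
are effectively computable in the setting of Theorem \ref{main}. The same holds at narrow states for any non-degenerate $W$ whose weights divide its degree, with the group generated by the grading element.
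\end{cor}

For example, take $W=x^6+y^{15}+z^{21}$ and the group $G=\mu_{210}$ generated by the grading element. No chain or loop has these weights. The state space has odd classes, so the theory is not semi-simple. Neither $\Aut(W)$ nor $\Aut(W)/G \simeq (\ZZ/3)^2$ is cyclic.

\begin{rem}
For chains, Gu\'er\'e's result remains finer than ours: it is a closed formula and it holds on the moduli space of spin curves. Theorem \ref{main} concerns the push-forward to $\Mb_{g,n}$, and its proof uses the sum over spin structures. We do not treat general non-invertible polynomials, nor broad states that are not $\Aut(W)$-invariant.
\end{rem}

The proof has two parts. We first use torus localization to reduce the virtual class to \emph{reduced double ramification cycles}. Such a cycle is attached to a lattice simplex whose vertices correspond to holomorphic differentials. We then show that $\lambda_g$ times any such cycle is tautological. The factor $\lambda_g$ lets us pass from one lattice to another when the quotient is cyclic, and it kills the cycles of most large simplices for dimension reasons. Together with subdivision, these two arguments cover all cases, because empty lattice simplices of dimension at most four are cyclic \cite{BBBK}.

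Several ingredients come from earlier work. The link between Witten's class and holomorphic differentials appears in \cite{PPZ,CJRS}. We use the logarithmic double ramification cycles of \cite{HMPPS} and their description by Chern classes \cite{Dud,CH}; their products were studied in \cite{HS,MoR}. Our use of a simple pole is modelled on the appendix of \cite{FP}. In Gromov--Witten theory, Maulik and Ranganathan \cite{MaR} prove tautological results by degeneration.

\noindent
\textbf{Structure of the paper.}
Section \ref{sec1} fixes notation. Section \ref{sec2} contains the reduction of the virtual class. Section \ref{sec3} studies reduced double ramification cycles and ends the proof of Theorem \ref{main}.

\section{Quantum singularity theory}\label{sec1}

\subsection{Conventions and notations}
We work over $\CC$, and Chow groups have rational coefficients. We pass freely to root stacks and gerbes, which changes classes only by non-zero constants. Families of curves are denoted by $\pi$ and the Hodge bundle by $\EE$. We assume $n \geq 1$; the case $n=0$ follows by inserting the unit and using the dilaton equation.

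The class $\lambda_g$ vanishes on the locus of curves with a non-separating node. Hence $\lambda_g \alpha$ depends only on the restriction of $\alpha$ to curves of compact type. On the stratum of a tree, $\lambda_g$ is the product of the classes $\lambda_{g_v}$ of the vertices.

\subsection{The virtual class at $\Aut(W)$-invariant states}
An invertible polynomial is a Thom--Sebastiani sum of Fermat monomials, chains, and loops \cite{KS}. We write it as
\begin{equation*}
W=\sum_{j=1}^N x_j^{a_j} x_{j^+}, \qquad a_j \geq 2.
\end{equation*}
Here $j \mapsto j^+$ is a partially defined injection without fixed points, and $x_{j^+}=1$ where it is undefined. A group $G \subset \Aut(W)$ is admissible if it contains the grading element $\grj$. A $G$-invariant Laurent monomial $m$ then has an integral degree $J(m)$, normalized so that $W$ has degree one.

Let $\mathrm{o} \colon \sS \to \Mb_{g,n}$ be the moduli space of $(W,G)$-spin curves with given monodromies at the markings. Its universal line bundles $\cL_j$ satisfy $m(\cL_1,\dotsc,\cL_N) \simeq \omega_{\log}^{J(m)}$ for every such $m$. The class $c_{g,n}$ is an explicit multiple of $\mathrm{o}_*\cvir$.

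The $\Aut(W)$-invariant states have a basis indexed by decorations, see \cite{Gue16} and \cite[Section 1]{Gue17}. We fix $n$ basis states. They determine line bundles $L_j$, obtained from $\cL_j$ by twisting down at some broad markings and forgetting the orbifold structure at the markings. These come with morphisms
\begin{equation}\label{monomial}
L_j^{a_j} \otimes L_{j^+} \to \omega
\end{equation}
which are isomorphisms away from the markings.

Let $Y$ be the stack of sections of the $L_j$. It has a perfect obstruction theory given by $\bigoplus R\pi_*L_j$, and the derivatives of $W$ define a cosection by Serre duality. The class $\cvir$ is the cosection localized class \cite{KL} of $Y$. Indeed, it is given by a Koszul two-periodic complex \cite[Section 2.4]{Gue16}, hence by a localized Chern character \cite{Chi06}, which equals the localized class by \cite[Proposition 5.10]{CLL}; see also \cite{KO}.

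The same construction applies, over a smooth base, to any \emph{potential}, by which we mean a sum of monomials with values in the dualizing sheaves of subcurves. Locally, $Y$ is cut out in a smooth stack by a section of a vector bundle, and the cosection extends to a linear form killing this section. Localized classes are compatible with Gysin pull-backs \cite{KL,CKL}. If $\CC^*$ acts on $Y$ and preserves the potential, then by \cite[Section 3]{CKL} we have
\begin{equation}\label{loc}
[Y]^{\mathrm{vir}}_{\mathrm{loc}} = \sum_F \iota_{F*} \frac{[F]^{\mathrm{vir}}_{\mathrm{loc}}}{e(N_F^{\mathrm{vir}})},
\end{equation}
where $F$ runs over the fixed loci. We denote the equivariant parameter by $\tau$.

\subsection{Logarithmic modifications}
A \emph{base} is a closed stratum $X$ of a smooth logarithmic modification of some $\Mb_{g,n'} \times (\PP^1)^s$ with simple normal crossing boundary. The whole modification counts as a stratum. Passing to a finite \'etale cover, we label the dual graph $\Gamma$ of the generic curve of $X$.

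A piecewise linear (PL) function $\phi$ on the tropicalization of a curve over $X$ defines a twist $L(-\phi)$ of any line bundle $L$. We allow rational slopes. To make sense of the twist we may have to \emph{refine}, that is, to replace $X$ by a logarithmic modification and the curve by a twisted semi-stable model. We do this without further mention. It does not affect derived push-forwards or potentials that are already defined.

If $\phi \geq 0$, there is a morphism $L(-\phi) \to L$. It is generically invertible on the components where $\phi=0$ and is zero on the others. The value $\phi(p)$ at a marking is a PL function on $X$. It is a Cartier divisor when it vanishes at the generic point.

Let $R^*(X) \subset A^*(X)$ be spanned by the push-forwards, from strata $X' \subset X$ with graph $\Gamma'$, of polynomials in classes of PL functions and in tautological classes of the vertices of $\Gamma'$. We call its elements tautological. The same definition applies to a stack of roots of line bundles over $X$, with connected strata.

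\begin{lem}\label{taut}
\textup{(i)} Tautological classes are stable under products, and under pull-back and push-forward along the natural maps between bases, stacks of roots, and $\Mb_{g,n'}$.

\textup{(ii)} If $X$ maps to a product $\prod_v B_v$ of modifications of the moduli spaces of the vertices of $\Gamma$, then $R^*(X)$ pushes forward into $\bigotimes_v R^*(B_v)$.

\textup{(iii)} Let $L$ be a root of a power of $\omega$ twisted by markings and PL functions, on a subcurve. The Chern classes of $R\pi_*L$ are tautological. Over curves of compact type they are pulled back from $X$.
\end{lem}

\begin{proof}
Every subdivision is dominated by a sequence of star subdivisions. After refinement, $X$ is thus obtained from $\prod_v B_v$ by blowing up strata and projectivizing sums of line bundles with tautological Chern classes. The blow-up, projective bundle, and excess formulas give (ii), and reduce (i) to the usual properties of the tautological ring. Strata of a stack of roots are finite over strata of $X$ and carry the same generators.

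Part (iii) is the Grothendieck--Riemann--Roch formula of \cite{Chi08,CH}. That formula depends on the root only through its monodromies at the nodes, which on a tree are determined by the degrees.
\end{proof}

\section{Reduction of the virtual class}\label{sec2}
In this section all bases are restricted to curves of compact type. We write $\widetilde{X}$ for the pull-back of $\sS$ to a base $X$, and $C$ for the pull-back of the universal curve of $\sS$.

\subsection{Statement}
The \emph{ends} of a subcurve are the nodes where it meets the rest of $C$. We treat them as markings of the subcurve and forget the orbifold structure there. The $n'-n$ additional markings are allowed to collide with markings and ends.

\begin{dfn}
A \emph{model} consists of a base $X$ and the following data over $\widetilde{X}$.

(a) A finite set of \emph{variables}. A variable $y$ has an index $j$, a connected subcurve $C_y \subset C$, and a line bundle $L_y$ on $C_y$. This bundle is obtained from $L_j$ by twisting by markings, ends, a PL function, and a line bundle from $\widetilde{X}$. Subcurves of variables with the same index have no common component.

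(b) Each variable is \emph{free} or \emph{frozen}. A free variable ranges over all sections of $L_y$. For a frozen variable, $L_y$ has multidegree zero and is trivialized along a marking, and $y$ ranges over the sections equal to $1$ there.

(c) A set of \emph{monomials} $y^{a_j}z$, where $y$ has index $j$ and $z$ has index $j^+$. We say that $y$ points to $z$. If $j^+$ is undefined, we put $z=1$ and $C_z=C$. Each monomial is a morphism
\begin{equation*}
\ell \otimes L_y^{a_j} \otimes L_z \to \omega_{C_y \cap C_z}
\end{equation*}
induced by \eqref{monomial}, with $\ell$ a line bundle on $\widetilde{X}$. It has non-negative order at markings and ends, and its vanishing along components is given by a PL function $\chi \geq 0$.

(d) Every free variable $y$ has exactly one monomial, with $C_y \subset C_z$, $\ell=\cO$, and $\chi=0$. A monomial of a frozen variable has $\min \chi=0$, and it is multiplied by its own \emph{coefficient} $u \in \ell$, which is an additional coordinate.

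We require that the subcurves and the twists come from $X$, and that the Chern classes of the line bundles from $\widetilde{X}$ come from $R^*(X)$.
\end{dfn}

Let $Y$ be the stack of all variables and coefficients, with the sum of the monomials as potential. On an irreducible component of a fiber, the potential has the form $\sum s_j y_j^{a_j} y_{j^+}$, where $s_j$ includes the coefficient and may be zero.

\begin{lem}\label{crit}
The cosection vanishes exactly where $s_j y_j=0$ for all $j$ on every component.
\end{lem}

\begin{proof}
By Serre duality, the cosection vanishes if and only if all partial derivatives do. In that case every monomial vanishes, since the exponent vectors are linearly independent. If $s_jy_j \neq 0$, this forces $y_{j^+}=0$. The derivative in $y_{j^+}$ is then $s_jy_j^{a_j} \neq 0$, a contradiction. The converse holds because $a_j \geq 2$.
\end{proof}

So the free variables and the coefficients vanish on the degeneracy locus, which is therefore closed in $\widetilde{X}$. The \emph{class of the model} is the push-forward of the localized class to $\widetilde{X}$. The class $\cvir$ is that of a model with $N$ free variables.

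\begin{pro}\label{reduction}
Over curves of compact type, $\mathrm{o}_*\cvir$ is a finite sum of push-forwards of classes $\beta \, c$, where $c$ is the class of a model without free variables and $\beta \in R^*(X)$.
\end{pro}

\subsection{Eliminating a free variable}
We consider a free variable $y=y_0$ of one of two types.
\begin{itemize}
\item No free variable points to $y$. We then put $l=1$ and $\mu_0=1$.
\item There is a cycle of free variables $y_0,\dotsc,y_{l-1}$, where $y_{i+1}$ points to $y_i$ and $y_0$ points to $y_{l-1}$. They all have the same subcurve, and no other variable points to them. We choose non-zero integer weights $\mu_i$, with $\mu_0>0$, for which the monomials of $y_1,\dotsc,y_{l-1}$ have weight zero. The signs of the $\mu_i$ alternate.
\end{itemize}
In both cases the monomial of $y$ has weight $w>0$ when each $y_i$ has weight $\mu_i$. Following the arrows backwards shows that a model with a free variable has one of these two types.

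\begin{lem}\label{step}
Let $\phi$ be a PL function on $C_y$ with $\min\phi=0$, and with slope zero at the nodes of the generic curve. Assume that a non-zero section of $L_y(-\phi)$ on a fiber vanishes nowhere. Then the class of the model is a sum of three kinds of terms:
\begin{enumerate}
\item a non-zero multiple of the class of a model in which $y$ is frozen (this term is absent if $L_y(-\phi)$ has no sections);
\item a tautological multiple of the class of the model obtained by deleting the $y_i$, the monomials containing them, and the coefficients of these monomials;
\item push-forwards of tautological multiples of classes of models in which $C_y$ is cut along a non-empty set of nodes, and the $y_i$ are replaced by variables on some of the pieces. Their line bundles are the restrictions of $L_{y_i}$, twisted down at the new ends when $\mu_i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
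\emph{Step 1: twisting.}
Let $t$ be the tropical coordinate of $\PP^1$, and put
\begin{equation*}
t^+=\max(t,0), \qquad \phi_t=\max(\phi-t^+,0).
\end{equation*}
Over $X \times \PP^1$, replace $L_{y_i}$ by $L_{y_i}(-\mu_i\phi_t/\mu_0)$. The monomials of $y_1,\dotsc,y_{l-1}$ are unchanged, and that of $y$ now vanishes on the components where $\phi_t>0$. For a monomial of a frozen variable pointing to $y$, the function $\chi$ becomes $\chi+\phi_t$. We subtract its minimum by twisting $\ell$. This creates no pole at an end, because $\phi$ has slope zero there.

These PL functions break at finitely many values of $t$ between $0$ and $\max\phi$. After refining $X$, these values are totally ordered, and subdividing along them turns $X \times \PP^1$ into a family of chains of rational curves. Let $P$ be a toroidal resolution of this family which is an isomorphism away from the nodes of the chains. Up to a finite cover of the torus, the action of $\CC^*$ on $\PP^1$ lifts to $P$ and to all the data, and it preserves the potential.

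We claim that free variables and coefficients still vanish on the degeneracy locus. By Lemma \ref{crit}, only $y$ needs checking, and $y$ vanishes on the non-empty subcurve where $\phi \leq t^+$. Its image under
\begin{equation*}
L_y(-\phi_t) \to L_y(-\phi+t^+)
\end{equation*}
vanishes there too, so it is zero by assumption. This morphism is generically invertible on the components where $\phi \geq t^+$. Hence $y=0$.

The equivariant localized class therefore pushes forward to a polynomial in $\tau$ on $\widetilde{X}$. We apply \eqref{loc}, multiply by $\tau$, and take the constant term, which is zero. The section $t=+\infty$ contributes the class $c$ of the model. The section $t=-\infty$ contributes, with the opposite sign, the class $c'$ of the data twisted by $\phi$.

Every other fixed stratum $F \subset P$ lies over a node of the chains. Over $F$, the curve $C_y$ consists of a part $C'$ where $\phi<t$, a part where $\phi>t$, and rational bridges between them, which the torus rotates. The weight of the twisted bundle of $y_i$ is zero on $C'$. It is non-zero on the part where $\phi>t$, and it varies monotonically along the bridges. If $\mu_i>0$, the bundle has negative degree on the bridges, and the fixed part of its cohomology is that of $L_{y_i}|_{C'}$ twisted down at the new ends. If $\mu_i<0$, the degree is positive and the fixed part is the cohomology of $L_{y_i}|_{C'}$. The other variables are fixed, and each coefficient is either fixed or moving.

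A fixed coefficient $u \in \ell$ may now multiply a sum of monomials, one for each connected component of $C'$ that is involved. Normalizing them separately gives line bundles $\ell_a$ and a morphism $\ell \to \bigoplus \ell_a$. It is injective on fibers, because $u$ vanishes on the degeneracy locus. By Gysin restriction, the class with coefficient in $\ell$ is $e(\bigoplus\ell_a/\ell)$ times the class with independent coefficients in the $\ell_a$. The inverse Euler class of the moving part is tautological by Lemma \ref{taut}. Thus $c-c'$ is a sum of terms of type (3).

\emph{Step 2: freezing.}
Start from the data twisted by $\phi$. Add two scalar coordinates $u_0$ and $v$, and multiply the monomial of $y$ by $u_0$. Let a group $\CC^*$ act with weight $\mu_i$ on $y_i$, weight $-w$ on $u_0$, weight $1$ on $v$, and weight $-\mu_0$ on the coefficients of the monomials pointing to $y$. The potential is invariant. Let $Y'$ be the quotient of the open set $(y,v) \neq (0,0)$.

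By Lemma \ref{crit} and the assumption on $\phi$, on the degeneracy locus of $Y'$ we have $u_0y=0$, and all the other free variables and coefficients vanish. Hence the function $u_0v^w$ makes this locus proper over $\widetilde{X} \times \mathbb{A}^1$. The fiber of $Y'$ over $1 \in \mathbb{A}^1$ has class $c'$.

Now let a second torus scale $v$. The localized class pushes forward to a polynomial in $\tau$ with constant term $c'$, and the origin of $\mathbb{A}^1$ has class $w\tau$. So $c'$ is the constant term of $w\tau$ times the sum of the contributions of the fixed loci.

There are two fixed loci. On the first, $v \neq 0$ and all other coordinates of non-zero weight vanish. It gives the term (2). The second is the divisor $v=0$. There $y$ vanishes nowhere, and we normalize it to $1$ along a marking $p$. This twists the other coordinates of non-zero weight by rational powers of $p^*L_y(-\phi)$. Up to a gerbe we obtain a model in which $y$ is frozen with coefficient $u_0$. It contributes $w$ times its class, which is the term (1).
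\end{proof}

\begin{rem}\label{allcurves}
For a single variable with monomial $y^2$, where $L_y$ is a square root of $\omega(-\sum b_ip_i)$ with $b_i \geq 0$, this proof applies over all stable curves. The tautological factors are then taken on the stack of square roots, and the term (1) is supported where $L_y(-\phi)$ is trivial.
\end{rem}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $y$ be of one of the two types above. If $p$ is a section of the smooth locus of $C_y$, then the sections of $L_y(-p)$ are cut out by the evaluation at $p$. Replacing $L_y$ by $L_y(-p)$ therefore multiplies the class by $c_1(p^*L_y)$.

Suppose that $L_y$ has degree $d>0$ on a component of the generic curve. Let a new marking $p$ move on this component, inserting rational bridges when it reaches a node of $C_y$. The class for $L_y(-p)$ pushes forward to $d$ times the original class. Repeating this, we may assume that $L_y$ has degree at most zero on each component of the generic curve.

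Choose a special point on each of these components. Since all fibers are trees, there is a PL function $\phi$, with slope zero at the generic nodes, which moves the whole degree of each generic component to the component of the fiber containing the chosen point. Then $L_y(-\phi)$ has degree at most zero on every component of every fiber, and Lemma \ref{step} applies.

In the terms of type (3), we remove the twists by the markings just added, at the cost of the factors $c_1(p^*L_y)$. A piece made only of inserted bridges carries no non-zero section of $L_y$, and we delete it by Lemma \ref{step} with $\phi=0$. On the other pieces, the line bundles are pulled back from proper subcurves of $C_y$ as it was before we added markings. So the maximal number of components of a fiber has decreased.

We first apply this to cycles. Each step destroys a cycle or replaces it by cycles on smaller subcurves, so after finitely many steps no cycle is left. We then apply it to variables of the first type. Each step removes a free variable or replaces it by free variables on smaller subcurves, and leaves the other free variables unchanged. This process also terminates.
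\end{proof}

\section{Reduced double ramification cycles}\label{sec3}
We now return to all stable curves. We denote by $f \colon B \to \Mb_{g,n}$ a sufficiently fine smooth logarithmic modification.

\subsection{Statement}
We use the following result of \cite[Section 4]{HMPPS}, see also \cite{Dud,CH}. A line bundle $P$ of degree zero on the universal curve has a \emph{stable twist} $P'=P(-\phi)$ over $B$, where $\phi$ has integer slopes. A non-zero section of $P'$ on a fiber vanishes nowhere. Wherever some twist of $P$ has multidegree zero, that twist is $P'$. We normalize $\phi$ by $\min\phi=0$.

For a marking $p$, the bundle $P'(-p)$ has no sections on fibers, so that
\begin{equation*}
R\pi_*P' = \bigl[\, \ell \xrightarrow{\ \theta\ } R^1\pi_*P'(-p) \,\bigr], \qquad \ell=p^*P'.
\end{equation*}
The zero locus $Z_P$ of $\theta$ is the locus where $P'$ is trivial on fibers. It is also the zero locus of the Abel--Jacobi section, which is defined on the open set where $P'$ has multidegree zero. Its normal cone thus embeds in $\EE^\vee$.

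Take $P=\omega(-\sum b_ip_i)$ over a base $X$. Then
\begin{equation}\label{ell}
c_1(\ell)=(b_p+1)\psi_p-\phi(p).
\end{equation}
A vertex of the generic graph is \emph{top} if $\phi$ vanishes there at the generic point of $X$. We say that $P$ is \emph{regular} on $X$ if no marking with $b_i<0$ lies on a top vertex.

\begin{lem}\label{residue}
\textup{(i)} If $P$ is regular, then $\ell$ is a subbundle of $\EE$ over $Z_P$, and the dual map $\sigma \colon \EE^\vee \to \ell^{-1}$ vanishes on the normal cone of $Z_P$ in $X$.

\textup{(ii)} Suppose that regularity fails only at $p$, with $b_p=-1$. Then $Z_P$ lies in the divisor $D=\phi(p)$, and $\ell=\cO(-D)$ is again a subbundle of $\EE$ over $Z_P$. Up to sign, $\sigma$ restricts on the normal cone to the natural map to the normal bundle of $D$.
\end{lem}

\begin{proof}
In both cases there is a morphism $P'(-p) \to \omega$ which is non-zero on each fiber. It induces a surjection $\widetilde{\sigma} \colon R^1\pi_*P'(-p) \to \cO$. By functoriality of the connecting morphism, $\widetilde{\sigma}\theta$ is the residue at $p$ of $P' \to \omega(p)$. This residue is zero in case (i), and it is the equation of $D$ in case (ii). Over $Z_P$, the image of $\ell=\pi_*P'$ thus consists of holomorphic differentials, and $\widetilde{\sigma}$ is the pairing with them.
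\end{proof}

A \emph{datum} on $\Mb_{g,n}$ is a lattice $M$ with linear forms $J,b_1,\dotsc,b_n \colon M \to \ZZ$ such that $\sum b_i=(2g-2)J$. For $m \in M$, put
\begin{equation*}
P_m=\omega^{J(m)}\Bigl(-\sum b_i(m)p_i\Bigr),
\end{equation*}
and denote by $\phi_m,\ell_m$ the objects above. Let $Z \subset B$ be the intersection of the loci $Z_{P_m}$. It is the zero locus of an Abel--Jacobi section of $\Hom(M,\Jac)$, so its normal cone lies in $V=\Hom(M,\EE^\vee)$.

Let $X$ be a stratum of $B$, and let $\Sigma \subset M$ be a finite set of elements with $J(m)=1$ and $P_m$ regular on $X$. Each $m \in \Sigma$ gives a map $\sigma_m \colon V \to \ell_m^{-1}$ killing the cone. We impose the following condition.
\begin{equation}\label{indep}
\parbox{0.8\textwidth}{For each vertex $v$ of the generic graph, the elements of $\Sigma$ for which $v$ is top are linearly independent.}
\end{equation}
Then $V \to \bigoplus \ell_m^{-1}$ is surjective. Indeed, a relation $\sum m \otimes \alpha_m=0$ with $\alpha_m \in \ell_m$ forces every $\alpha_m$ to vanish on every component of the curve. Let $K$ be the kernel. The \emph{reduced double ramification cycle} is
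\begin{equation*}
\DR_X(M,\Sigma)=0^!_K\,[C_{Z \cap X}X],
\end{equation*}
pushed forward to $X$. It is a virtual pull-back, so it commutes with restriction to strata.

For $X=B$ we omit the subscript. The conditions then say that $\Sigma$ is linearly independent and that $b_i(m) \geq 0$ for all $m \in \Sigma$.

\begin{thm}\label{DRthm}
For every datum, every such $\Sigma$, and every $\beta \in R^*(B)$, the class $f_*(\lambda_g\,\beta\,\DR(M,\Sigma))$ is tautological.
\end{thm}

We use three standard properties of virtual pull-backs \cite{Ful,KKP}.
\begin{itemize}
\item \emph{Product.} The cycle of a direct sum of data is the product of the cycles.
\item \emph{Excess.} If the cone lies in a subbundle $K' \subset K$, then $0^!_K=e(K/K')\,0^!_{K'}$ on it. In particular,
\begin{equation}\label{drop}
\DR(M,\Sigma \setminus m)=-c_1(\ell_m)\,\DR(M,\Sigma).
\end{equation}
\item \emph{Functoriality.} Suppose that $Z \cap X$ lies in a divisor $D \subset X$, and that a surjection $K \to \cO(D)$ with kernel $K'$ restricts to the natural map on the cone. Then the class defined by $K$ on $X$ is the sum, with multiplicities, of the classes defined by $K'$ on the components of $D$.
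\end{itemize}

\subsection{Splitting along trees}
We need a slightly more general setting, over curves of compact type. Let $X$ be a base whose generic graph is a tree, with a datum $M_v$ at each vertex. Let $Z \subset X$ be the common zero locus of the Abel--Jacobi sections of the vertices, and put $V=\bigoplus_v \Hom(M_v,\EE_v^\vee)$.

A \emph{differential} is a subtree $T$ with elements $m_v \in M_v$ for $v \in T$, such that $J(m_v)=1$ and the orders at the two branches of each edge of $T$ add up to $-2$. The orders at the legs of $T$ define a line bundle $P_T$ on the subcurve of $T$, whose stable twist is trivial over $Z$. If $P_T$ is regular, we obtain $\sigma_T \colon V \to \ell_T^{-1}$. A finite list of regular differentials satisfying \eqref{indep} defines a reduced cycle as before.

Over compact type, $\DR_X(M,\Sigma)$ is the special case where every $M_v$ is $M$ and every $T$ is the whole tree. The orders at the nodes are determined by the degree condition at the vertices.

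\begin{lem}\label{split}
Over compact type, such a reduced cycle is a sum of push-forwards, from strata $X' \subset X$, of classes
\begin{equation*}
\beta \prod_{v} \DR(M_v,\Sigma_v), \qquad \beta \in R^*(X').
\end{equation*}
Here $v$ runs over the vertices of the graph of $X'$, and $M_v$ is the lattice of the vertex from which $v$ specializes.
\end{lem}

\begin{proof}
We use induction on $\dim X$. Suppose first that some differential $T$ has an edge joining two top vertices. The slope of $\phi_T$ along it is zero, so both branches $q_1,q_2$ have order $-1$. Cut $T$ there into $T_1$ and $T_2$. Lemma \ref{residue}(ii) applies to each of them, with divisor $D_i=\phi_{T_i}(q_i)$. After refinement, $D=\min(D_1,D_2)$ and $D'=\max(D_1,D_2)$ are Cartier.

On $T_i$ we have $\phi_T=\phi_{T_i}+D'-D_i$. So, up to signs, $\sigma_T$ is the composite of $(\sigma_{T_1},\sigma_{T_2})$ with the surjection in
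\begin{equation*}
0 \to \cO(D) \to \cO(D_1) \oplus \cO(D_2) \to \cO(D') \to 0.
\end{equation*}
Replacing $T$ by $T_1$ and $T_2$ preserves \eqref{indep}. We thus get a surjection $K \to \cO(D)$, which is the natural map on the cone. By functoriality, our cycle is a sum of reduced cycles on the components of $D$, where $T_1$ and $T_2$ are regular. The induction hypothesis applies to these.

If there is no such edge, then $\phi_T$ increases along every edge leaving a top vertex $v$, so all the orders of $m_v$ are non-negative. Moreover, $\ell_T$ is a subbundle of $\bigoplus_{v \textrm{ top}} \ell_{m_v}$. Let $\Sigma_v$ consist of the elements $m_v$ of the differentials for which $v$ is top. By the excess formula, our cycle is $\prod_v \DR(M_v,\Sigma_v)$ times the Euler classes of the quotients $\bigoplus \ell_{m_v}/\ell_T$.
\end{proof}

\subsection{Quotients of exponent two}
In rank one, $\DR(\ZZ m,\emptyset)$ is the top Chern class of $\ell^{-1} \otimes R^1\pi_*P'(-p)$, and $\DR(\ZZ m,\{m\})$ is the top Chern class of $\ell^{-1} \otimes \ker\widetilde{\sigma}$. Both lie in $R^*(B)$ by Lemma \ref{taut}.

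\begin{lem}\label{two}
If $2M \subset \ZZ\Sigma$, then $\DR(M,\Sigma) \in R^*(B)$.
\end{lem}

\begin{proof}
Let $\widetilde{B}$ be the stack of square roots $Q_m$ of the bundles $P_m$, for $m \in \Sigma$. It is proper and \'etale over a root stack of $B$. The locus where $Q_m(-\phi_m/2)$ is trivial is open and closed in the preimage of $Z_{P_m}$. Let $h_m \in A^*(\widetilde{B})$ be the part of the pull-back of $\DR(\ZZ m,\{m\})$ supported there.

Apply Lemma \ref{step} and Remark \ref{allcurves} to $Q_m$, with the function $\phi_m/2$. The frozen model has cosection $u\sigma_m$ up to a constant, and squaring is \'etale on the Jacobian. So the term (1) is a non-zero multiple of $h_m$. The term (2) is tautological.

The original class, and the classes of the models in the terms (3), are products of Witten's $2$-spin classes, for square roots of bundles $\omega(-\sum b_ip_i)$ with $b_i \geq 0$. By the descent and vanishing properties \cite{Pol}, such a class is zero if some $b_i$ is odd, and otherwise it is a locally constant multiple of $\prod\psi_i^{b_i/2}$. Therefore $h_m \in R^*(\widetilde{B})$.

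For $m'=\sum_{m \in \Sigma} e_m m/2$ in $M$, the bundle $P_{m'} \otimes \bigotimes Q_m^{-e_m}$ is $2$-torsion on the twisted curve. The locus where all these bundles are trivial is a union of connected components of $\widetilde{B}$. On the support of $\prod h_m$, this condition cuts out the preimage of $Z$. The isogeny $\Hom(M,\Jac) \to \Jac^\Sigma$ is \'etale, so it identifies the normal cones. Hence the restriction of $\prod h_m$ to these components pushes forward to a non-zero multiple of $\DR(M,\Sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{DRthm}}
We use induction on $k=|\Sigma|$, then on $g$, then on $n$. Split off the saturation of $\ZZ\Sigma$ in $M$. The complement contributes a product of tautological cycles of rank one, so we may assume that $\Sigma=\{m_1,\dotsc,m_k\}$ is a basis of $M_\QQ$. The case $k=0$ is Lemma \ref{taut}. For $g=0$ we must have $k=0$. For $g=1$, all the $b_i$ vanish and the cycle is $1$. Let $g \geq 2$.

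Write $\alpha \equiv 0$ if $\lambda_g\alpha$ has a tautological push-forward to the moduli space of curves. Let $X$ be a boundary stratum. If its graph is not a tree, then $\lambda_g$ vanishes on it. If it is a tree, then each vertex has $(g_v,n_v)<(g,n)$. Lemmas \ref{split} and \ref{taut}(ii) and the induction hypothesis then give
\begin{equation}\label{bdry}
\beta\,\DR_X(M,\Sigma') \equiv 0
\end{equation}
for all $\beta \in R^*(X)$ and all $\Sigma'$ for which the cycle is defined.

A class in $R^*(B)$ is the sum of a tautological pull-back and of classes from boundary strata. So it suffices to prove $\DR(M,\Sigma) \equiv 0$. For this we use a last induction, on the order of $H=M/\ZZ\Sigma$. Let $\epsilon_1,\dotsc,\epsilon_k$ be the basis dual to $\Sigma$, and put $\Lambda=\Hom(M,\ZZ) \subset \bigoplus\ZZ\epsilon_j$. The forms $b_i$ lie in $\Lambda$ and have non-negative coordinates, and $J=\sum\epsilon_j$.

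\medskip\noindent
\emph{Case 1: some $\epsilon_j$ lies in $\Lambda$.}
Then $M=\ZZ m_j \oplus \ker\epsilon_j$. The cycle is the product of a tautological class with a cycle for $k-1$ elements, and we conclude by induction.

\medskip\noindent
\emph{Case 2: after reordering, $\epsilon=\epsilon_1+\epsilon_2$ lies in $\Lambda$.}
Call a marking $i$ balanced if $b_i(m_1)=b_i(m_2)$.

If all markings are balanced, the datum descends to the quotient $M'$ of $M$ by the saturation of $\ZZ(m_1-m_2)$. The locus $Z$ is the same, and the cone lies in $\Hom(M',\EE^\vee)$, where $\sigma_{m_1}=\sigma_{m_2}$. The excess formula gives
\begin{equation*}
\DR(M,\Sigma)=c_{g-1}(\EE^\vee-\ell_{m_2}^{-1})\,\DR(M',\Sigma \setminus m_2),
\end{equation*}
and we conclude by induction on $k$.

In general, we let $\mathbf{b}=(b_1,\dotsc,b_n)$ vary and write $d(\mathbf{b})=f_*\DR(M,\Sigma)$. Let $I$ be a set of markings with $b_i=\epsilon$, and let $\pi_I$ forget them. We prove $\pi_{I*}d(\mathbf{b}) \equiv 0$ by descending induction on $|I|$; the case $I=\emptyset$ is the one we need. We may assume that the first marking is not balanced, say
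\begin{equation*}
r=b_1(m_1) > s=b_1(m_2) \geq 0.
\end{equation*}

Consider the datum $(b_1-\epsilon,b_2,\dotsc,b_n,\epsilon)$ on $\Mb_{g,n+1}$. Put $D_j=\phi_{m_j}(p_1)$ and write $rD_2-sD_1=\sum \nu_X X$, with $X$ running over prime boundary divisors. We claim that
\begin{equation}\label{pair}
\sum_X \nu_X\,\DR_X(M,\Sigma)=r\,\DR(M,\Sigma \setminus m_2)-s\,\DR(M,\Sigma \setminus m_1),
\end{equation}
where terms with coefficient zero are omitted. For $s>0$, this follows from \eqref{ell} and \eqref{drop}, since the terms in $\psi_1$ cancel. For $s=0$, the element $m_2$ has a simple pole at $p_1$, and \eqref{pair} follows from Lemma \ref{residue}(ii) and functoriality.

The right-hand side of \eqref{pair} is $\equiv 0$ by induction on $k$. On the left, the argument for \eqref{bdry} applies unless the graph of $X$ has a vertex of type $(g,n)$. This leaves the divisors with one rational tail carrying two markings. Their coefficient vanishes unless one of the two markings is $p_1$.

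Let $\xi_i$ be the gluing map of the divisor whose tail carries $p_1$ and $p_i$, and let $\nu_i$ be its coefficient. Let $\mathbf{b}^{(i)}$ be the datum on its vertex of genus $g$, obtained by adding the forms of these two markings. On this divisor, the multiplicity of $D_j$ is one plus the order of $m_j$ at the merged marking. If this order is $-1$, then $s=0$ and $\nu_i=0$. If the marking $i$ carries $\epsilon$, then $\nu_i=r(s+1)-s(r+1)=r-s$. We obtain
\begin{equation*}
\sum_{i=2}^{n+1} \nu_i\,\xi_{i*}d(\mathbf{b}^{(i)}) \equiv 0.
\end{equation*}

Now forget the markings in $I'=I \cup \{n+1\}$. Each $i \in I'$ contributes $(r-s)\,\pi_{I*}d(\mathbf{b})$. Each $i \notin I'$ contributes a multiple of $\xi_{i*}\pi_{I'*}d(\mathbf{b}^{(i)})$, which is $\equiv 0$ because $|I'|>|I|$. This settles Case 2.

\medskip
From now on we exclude Cases 1 and 2. Let $A$ be the set of indices $j$ such that $2\epsilon_j \notin \Lambda$.

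\medskip\noindent
\emph{Case 3: $|A| \geq 6$.}
Give $\epsilon_j$ the weight $1/3$ if $j \in A$ and $1/2$ otherwise. Every non-zero element of $\Lambda$ with non-negative coordinates then has weight at least one. The number $n_0$ of markings with $b_i \neq 0$ thus satisfies
\begin{equation*}
n_0 \leq (2g-2)\Bigl(\frac{k-|A|}{2}+\frac{|A|}{3}\Bigr).
\end{equation*}
The Abel--Jacobi section and the maps $\sigma_m$ do not involve the other markings. So the cycle is pulled back from a modification of $\Mb_{g,n_0}$, where it has codimension $k(g-1)$. Its product with $\lambda_g$ has dimension
\begin{equation*}
3g-3+n_0-k(g-1)-g \leq (g-1)\Bigl(2-\frac{|A|}{3}\Bigr)-1<0,
\end{equation*}
and therefore vanishes.

\medskip\noindent
\emph{Case 4: the convex hull of $\Sigma$ contains a point $m_0 \in M \setminus \Sigma$.}
Write $m_0=\sum_{j=1}^k \kappa_jm_j$ with $0 \leq \kappa_j<1$ and $\sum\kappa_j=1$, and put $\kappa_0=-1$. All the orders $b_i(m_0)$ are non-negative. Put $\Sigma^+=\Sigma \cup \{m_0\}$.

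Evaluation at $m_0,\dotsc,m_k$ embeds $V$ in $(\EE^\vee)^{k+1}$, with quotient $\EE^\vee$. The cone lies in the subbundle
\begin{equation*}
K^+=\bigoplus_{j=0}^k \ker(\EE^\vee \to \ell_{m_j}^{-1}).
\end{equation*}
Let $\Phi=0^!_{K^+}[C_ZB]$. Suppose that $\kappa_j \neq 0$, and enlarge $K^+$ by replacing its $j$-th summand by $\EE^\vee$. The enlarged bundle contains $K^+$ with quotient $\ell_{m_j}^{-1}$. It also contains the bundle $K$ of $\Sigma^+ \setminus m_j$, with quotient $\EE^\vee$. The excess formula gives
\begin{equation*}
-c_1(\ell_{m_j})\,\Phi=(-1)^g\lambda_g\,\DR(M,\Sigma^+ \setminus m_j).
\end{equation*}
We multiply by $\kappa_j$ and sum. The terms in $\psi_1$ from \eqref{ell} cancel, and we get
\begin{equation}\label{subdiv}
(-1)^g\lambda_g\sum_{\kappa_j \neq 0}\kappa_j\,\DR(M,\Sigma^+ \setminus m_j)=D \cdot \Phi, \qquad D=\sum_{j=0}^k\kappa_j\phi_{m_j}(p_1).
\end{equation}

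Near $Z$, all the stable twists have multidegree zero, so $\sum\kappa_j\phi_{m_j}$ is constant on each tropical curve. Let $X$ be a component of $D$ meeting $Z$. No vertex of its graph is top for all the $m_j$ with $\kappa_j \neq 0$, since otherwise $X$ would have coefficient zero in $D$. Hence $\Sigma^+$ satisfies \eqref{indep} on $X$, and the excess formula gives
\begin{equation*}
\Phi|_X=(-1)^g\lambda_g\,\DR_X(M,\Sigma^+).
\end{equation*}
By \eqref{bdry}, the right-hand side of \eqref{subdiv} has a tautological push-forward. On the left, the term $j=0$ is our cycle. For $j \geq 1$, the set $\Sigma^+ \setminus m_j$ spans a sublattice of index $\kappa_j|H|<|H|$. We conclude by induction on $|H|$.

\medskip\noindent
\emph{Case 5: none of the above.}
The points $m_j$ with $j \in A$ are the vertices of a simplex of dimension at most four that contains no other lattice point. Barile, Bernardi, Borisov, and Kantor \cite{BBBK} proved that, for such a simplex of dimension four, the quotient of the lattice by the sublattice generated by the edges is cyclic. The lower-dimensional cases follow by taking pyramids. In our notation, the subgroup of $H$ of elements whose coordinates outside $A$ are integers is cyclic.

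The coordinates outside $A$ of any element of $M$ lie in $\frac12\ZZ$. So this subgroup contains $2H$, and $2H$ is cyclic. Put $M_0=\{m \in M : 2m \in \ZZ\Sigma\}$. Then $M/M_0 \simeq 2H$ is generated by the class of some $m' \in M$. The surjection $M_0 \oplus \ZZ \to M$ sending $1$ to $m'$ has a kernel of rank one, and the two lattices define the same locus $Z$. The product and excess formulas give
\begin{equation}\label{cyclic}
(-1)^g\lambda_g\,\DR(M,\Sigma)=\DR(M_0,\Sigma) \cdot \DR(\ZZ m',\emptyset),
\end{equation}
where we choose $m' \neq 0$. The right-hand side is tautological by Lemma \ref{two}. \qed

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{reduction}, it suffices to treat $\lambda_g\,\beta\,c$, where $c$ is the class of a model without free variables over a base $X$.

For a vertex $v$ of the generic graph, let $I_v$ be the set of indices of the variables whose subcurve contains $C_v$. Let $M_v$ be the lattice of $G$-invariant Laurent monomials in the $x_j$ with $j \in I_v$. For $m \in M_v$, the corresponding product of the bundles $L_y|_{C_v}$ is the multidegree zero twist of a bundle $\omega^{J(m)}(-\sum b_i(m)p_i)$. This defines a datum at each vertex, and hence a locus $Z \subset X$.

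The tuple of the $L_y|_{C_v}$ lifts the Abel--Jacobi section along the isogeny
\begin{equation*}
\Jac(C_v)^{I_v} \to \Hom(M_v,\Jac(C_v)).
\end{equation*}
Its kernel is $H^1(C_v,G_v)$, where $G_v$ is the image of $G$ in $(\CC^*)^{I_v}$. Over compact type, spin structures form a torsor under $\prod_v H^1(C_v,G)$, which surjects onto the product of these kernels. So every lift occurs equally often. The locus of $\widetilde{X}$ where all the $L_y$ are trivial is therefore \'etale of constant degree over $Z$, and its normal cone is the pull-back of that of $Z$.

Each monomial of the model defines a regular differential $T$ on the subtree of $C_y \cap C_z$. Condition \eqref{indep} holds, because the monomials present at a vertex are distinct monomials of $W$. The cosection of the model is $\sum_T u_T\sigma_T$. Since the $\sigma_T$ are jointly surjective and kill the cone, the localized class is, up to sign, the reduced cycle intersected with the zero section $u_T=0$; see \cite[Section 2.4]{KO}.

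Thus $c$ pushes forward on $X$ to a multiple of a reduced cycle. By Lemmas \ref{split} and \ref{taut}(ii), the push-forward of $\lambda_g\,\beta\,c$ to $\Mb_{g,n}$ is obtained, through gluing and forgetful maps, from classes as in Theorem \ref{DRthm}. It is therefore tautological.

Each step of the proof is an identity with finitely many terms. The coefficients are given by the localization formula, the Grothendieck--Riemann--Roch formula, blow-up formulas, and finite counts of roots with their parities. All the inductions terminate, so the proof gives a finite recursion. \qed

\subsection{Some remarks}
Formula \eqref{cyclic} shows what one factor $\lambda_g$ can do: it imposes the triviality of one torsion line bundle. The groups $\Aut(W)$ covered by Gu\'er\'e's theorem are all cyclic. Cases 2 to 4 and Lemma \ref{two} are what allow a single factor $\lambda_g$ to suffice for arbitrary groups.

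Theorem \ref{DRthm} holds for all lattice simplices. Invertibility enters only in the reduction to these cycles, mainly through Lemma \ref{crit} and the choice of the variable to eliminate. An analogous reduction for non-invertible polynomials would extend Theorem \ref{main} to the narrow states of all Landau--Ginzburg orbifolds. We do not have one.

\end{document}
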